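# Cardinal invariants of Haar null and Haar meager sets beyond $\mathbb Z^\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes and Poór computed the four cardinal invariants of the Haar null and Haar meager ideals of $\mathbb Z^\omega$, and asked how far their results generalize. We extend their Haar meager theorem to all non-locally compact abelian Polish groups, their Haar null theorem to a class containing all infinite-dimensional nuclear Fréchet spaces, and both theorems to $S_\infty$. For infinite-dimensional separable Banach spaces the answer is different: in ZFC, the space is a union of $\aleph_1$ Haar null sets, and every set of size less than $\mathfrak c$ is Haar null. We also exhibit a non-locally compact Polish group with a two-sided invariant metric in which every Haar meager set is Haar null. Consequently, none of the four formulas for covering number and uniformity extends in ZFC to all such groups.

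## 1. Introduction

Let $G$ be a Polish group. A Borel set $B\subseteq G$ is *Haar null* if some Borel probability measure $\mu$ satisfies $\mu(gBh)=0$ for all $g,h\in G$. It is *Haar meager* if there is a continuous map $f$ from a nonempty compact metric space to $G$ such that every $f^{-1}(gBh)$ is meager. We call $\mu$ or $f$ a *witness*. The subsets of such Borel sets form proper $\sigma$-ideals $\mathcal{HN}(G)$ and $\mathcal{HM}(G)$, and Haar meager sets are meager [EN].

Let $\mathcal N$ and $\mathcal M$ be the null and meager ideals of $2^\omega$. Write
$$\operatorname{inv}(\mathcal I)=(\operatorname{add}\mathcal I,\ \operatorname{cov}\mathcal I,\ \operatorname{non}\mathcal I,\ \operatorname{cof}\mathcal I).$$
A Polish group is *TSI* if it admits a compatible two-sided invariant metric.

### Previous results

Elekes and Poór [EP] proved that $G=\mathbb Z^\omega$ satisfies

$$\operatorname{inv}(\mathcal{HN}(G))=\big(\omega_1,\ \min\{\mathfrak b,\operatorname{cov}\mathcal N\},\ \max\{\mathfrak d,\operatorname{non}\mathcal N\},\ \mathfrak c\big),\tag{N}$$

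$$\operatorname{inv}(\mathcal{HM}(G))=\big(\omega_1,\ \operatorname{cov}\mathcal M,\ \operatorname{non}\mathcal M,\ \mathfrak c\big).\tag{M}$$

Their work builds on that of Banakh [Ba] on *generalized* Haar null sets, where universally measurable hulls replace Borel ones. For non-locally compact countable products of locally compact abelian Polish groups, Banakh showed that this larger ideal has additivity $\operatorname{add}\mathcal N$, and the covering number and uniformity in (N).

The best general results I know of are the following.

* **(K1)** For non-locally compact TSI groups, both ideals have additivity $\omega_1$ and cofinality $\mathfrak c$ [EV, DV, EP]. In the abelian case, [BGJS] treats these two invariants for further ideals.
* **(K2)** For the same groups, $\operatorname{cov}\mathcal{HN}\le\mathfrak b$ and $\operatorname{non}\mathcal{HN}\ge\mathfrak d$ [Ba, EP].
* **(K3)** If $G$ has a non-discrete locally compact quotient, then the two middle equalities of (M) hold, $\operatorname{cov}\mathcal{HN}\le\operatorname{cov}\mathcal N$, and $\operatorname{non}\mathcal{HN}\ge\operatorname{non}\mathcal N$ [EP].

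Problem 3.1 of [EP] asks which of their results generalize to all TSI groups. Problem 3.2 asks about arbitrary Polish groups.

### New results

All five theorems are proved in ZFC.

**Theorem A.** *Let $X$ be an infinite-dimensional separable Banach space. There are Haar null $G_\delta$ sets $N_\alpha\subseteq X$, $\alpha\in2^\omega$, such that each point of $X$ lies in $N_\alpha$ for all but countably many $\alpha$. Consequently*
$$\operatorname{inv}(\mathcal{HN}(X))=(\omega_1,\omega_1,\mathfrak c,\mathfrak c).$$
*The first three values also hold for the generalized Haar null ideal.*

**Theorem B.** *Every non-locally compact abelian Polish group $G$ satisfies* (M), *as well as*
$$\operatorname{cov}\mathcal{HN}(G)\le\min\{\mathfrak b,\operatorname{cov}\mathcal N\},\qquad \operatorname{non}\mathcal{HN}(G)\ge\max\{\mathfrak d,\operatorname{non}\mathcal N\}.$$
*Moreover, $G$ is the union of a Haar null set and a Haar meager set.*

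**Theorem C.** *Let $\mathcal C$ be the smallest class of Polish groups that contains the locally compact abelian Polish groups and the nuclear Fréchet spaces, and is closed under countable products, closed subgroups and Hausdorff quotients.*

1. *Every non-locally compact group in $\mathcal C$ satisfies* (N).
2. *If $E$ is a non-nuclear separable Fréchet space, then $\operatorname{cov}\mathcal{HN}(E)\le\operatorname{non}\mathcal N$ and $\operatorname{non}\mathcal{HN}(E)\ge\operatorname{cov}\mathcal N$.*

**Theorem D.** *Let $\Gamma$ be Hall's universal locally finite group, with the discrete topology. The non-locally compact TSI group $G=\Gamma^\omega$ satisfies $\mathcal{HM}(G)\subseteq\mathcal{HN}(G)$ and*
$$\operatorname{cov}\mathcal{HM}(G)\ge\min\{\mathfrak b,\operatorname{cov}\mathcal N\},\qquad \operatorname{non}\mathcal{HM}(G)\le\max\{\mathfrak d,\operatorname{non}\mathcal N\}.$$

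**Theorem E.** *The group $S_\infty$ of all permutations of $\omega$ satisfies both* (N) *and* (M).

Theorems B and C contain the theorem on $\mathbb Z^\omega$ as a special case; their additivity and cofinality entries come from (K1). Theorem B covers groups with no nontrivial locally compact quotient, such as $L_p[0,1]$ for $0\le p<1$. Its last sentence answers a question of Jabłońska [J, Problem 4], for which partial answers were given in [DRVV]. By Theorem D, such a decomposition can fail in TSI groups.

To see what this says about Problem 3.1, consider two standard models [BJ].

* Add $\aleph_2$ random reals to a model of $\mathrm{MA}+\mathfrak c=\aleph_2$. Then $\operatorname{cov}\mathcal M=\operatorname{non}\mathcal N=\omega_1$ and $\mathfrak b=\operatorname{cov}\mathcal N=\omega_2$. The covering formula in (N) fails for $\ell_2$, and the one in (M) fails for $\Gamma^\omega$. In this model, an infinite-dimensional separable Fréchet space satisfies (N) *if and only if* it is nuclear.
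* Add $\aleph_2$ random reals to a model of CH. Then $\mathfrak d=\operatorname{non}\mathcal N=\omega_1$ and $\operatorname{non}\mathcal M=\mathfrak c=\omega_2$. The uniformity formula in (N) fails for $\ell_2$, and the one in (M) fails for $\Gamma^\omega$.

Thus, of the eight equalities in (N) and (M), exactly the four in (K1) are provable for all non-locally compact TSI groups. Theorem E settles Problem 3.2 for $S_\infty$. I do not determine the invariants for every Polish group.

## 2. Two criteria

If $\mu$ witnesses that $B$ is Haar null, then so do its two-sided translates, its normalized restrictions, and all convolutions $\lambda*\mu*\lambda'$ with probability measures. Hence $B$ has a witness with compact support inside any given nonempty open set. We also use the following consequence.

**(W)** If a witness for $B$ is concentrated on finitely many translates of a Borel set $L$, then $B$ has a witness concentrated on $L$.

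Call a Borel map $\pi:G\to2^\omega$ a *reduction* if preimages of null sets are Haar null and preimages of meager sets are Haar meager.

Call a family $(\nu_\beta)_{\beta\in\omega^\omega}$ of Borel probability measures on $G$ a *scale* if for every Borel Haar null set $B$ there is $\beta_B$ such that $\nu_\beta(B)=0$ whenever $\beta\ge^*\beta_B$. Here $\ge^*$ denotes eventual domination.

The next lemma abstracts arguments from [Ba, EP].

**Lemma 1.** *Let $G$ be a non-discrete Polish group.*

*(a) If $G$ has a reduction, then*
$$\operatorname{cov}\mathcal{HM}=\operatorname{cov}\mathcal M,\quad \operatorname{non}\mathcal{HM}=\operatorname{non}\mathcal M,\quad \operatorname{cov}\mathcal{HN}\le\operatorname{cov}\mathcal N,\quad \operatorname{non}\mathcal{HN}\ge\operatorname{non}\mathcal N,$$
*and $G$ is the union of a Haar null set and a Haar meager set.*

*(b) If $G$ has a scale, then $\operatorname{cov}\mathcal{HN}\ge\min\{\mathfrak b,\operatorname{cov}\mathcal N\}$ and $\operatorname{non}\mathcal{HN}\le\max\{\mathfrak d,\operatorname{non}\mathcal N\}$.*

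*Proof.* (a) Covers of $2^\omega$ pull back to covers of $G$, and $Y\subseteq\pi^{-1}(\pi(Y))$ for every $Y\subseteq G$. This gives the upper bounds on covering numbers, the lower bounds on uniformities, and the decomposition. The opposite bounds for $\mathcal{HM}$ hold because Haar meager sets are meager and $G$ has no isolated points.

(b) For any Borel probability measure on a Polish space, fewer than $\operatorname{cov}\mathcal N$ null sets do not cover, and some set of size at most $\operatorname{non}\mathcal N$ is not null. Fewer than $\mathfrak b$ Haar null sets are all null for a single $\nu_\beta$, which gives the first inequality. For each $\beta$ in a dominating family of size $\mathfrak d$, choose a non-$\nu_\beta$-null set of size at most $\operatorname{non}\mathcal N$. The union of these sets is not Haar null. ∎

## 3. Banach spaces: proof of Theorem A

We encode a random branch of a tree in a random vector, so that the branch can still be followed after any fixed translation. We work over the reals.

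Let $T_n=\{0,1\}^n\times\{1,\dots,1250\}^n$. The *children* of a node of $T_{n-1}$ are its extensions in $T_n$. A pair $(\alpha,s)\in2^\omega\times\{1,\dots,1250\}^\omega$ determines the branch $t_n=(\alpha|n,s|n)$. Put $\varepsilon_n=25^{-n}$.

**Step 1: vectors and functionals.** By induction on $n\ge1$, we choose $f_t\in X^*$ and $v_t\in X$ for $t\in T_n$ such that
$$\sum_{t\in T_n}f_t(x)^2\le\|x\|^2\quad(x\in X),\qquad \|v_t\|\le3,\qquad f_t(v_u)=\delta_{tu}\quad(u\in T_1\cup\dots\cup T_n).\tag{1}$$

The annihilator of the previously chosen vectors is infinite-dimensional. By Dvoretzky's theorem, it contains functionals $f_t$, $t\in T_n$, with
$$\tfrac12|a|_2\le\Big\|\sum_{t\in T_n}a_tf_t\Big\|\le|a|_2\qquad(a\in\mathbb R^{T_n}).$$
The upper estimate gives the first condition in (1).

Let $Qx=(f_t(x))_{t\in T_n}$. The image of the unit ball under $Q$ is convex, and by the lower estimate its support function is at least $|a|_2/2$. It therefore contains the open Euclidean ball of radius $1/2$. So the $t$-th unit vector has a preimage $v_t$ of norm at most $3$.

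For the branch $(t_n)$ given by $(\alpha,s)$, put
$$r_\alpha(s)=\sum_{n\ge1}\varepsilon_nv_{t_n}.$$
By (1), for every $t\in T_n$,
$$\Big|\frac{f_t(r_\alpha(s))}{\varepsilon_n}-\delta_{t,t_n}\Big|\le3\sum_{j\ge1}25^{-j}=\frac18.\tag{2}$$

**Step 2: the sets.** Say that $x\in X$ *follows* the branch $(t_n)$ *after level $m$* if
$$\Big|\frac{f_t(x)}{\varepsilon_n}-\delta_{t,t_n}\Big|\le\frac14\quad\text{for all $n>m$ and all children $t$ of $t_{n-1}$.}$$
In that case $t_n$ is the only child $t$ of $t_{n-1}$ with $f_t(x)>\varepsilon_n/2$. So $x$ and $t_m$ determine the whole branch. The tree is countable, so each $x$ follows only countably many branches.

Let $P_\alpha$ be the set of $x$ that follow, after some level, a branch of the form $(\alpha,s)$. For fixed $m$ the condition is closed in $(x,s)$, and $s$ ranges over a compact space. Hence $P_\alpha$ is $F_\sigma$. Put $N_\alpha=X\setminus P_\alpha$. Each point lies in $N_\alpha$ for all but countably many $\alpha$.

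**Step 3: $N_\alpha$ is Haar null.** Let $s$ have independent uniform coordinates, and fix $y\in X$. Call $t\in T_n$ *bad* if $|f_t(y)|>\varepsilon_n/8$. By (1), there are at most $64\cdot625^n\|y\|^2$ bad nodes in $T_n$.

The node $t_{n-1}$ is uniformly distributed over $1250^{n-1}$ nodes. The probability that it has a bad child is therefore at most $80000\,\|y\|^2\,2^{-n}$. By the Borel–Cantelli lemma and (2), almost surely $y+r_\alpha(s)\in P_\alpha$. Thus the law of $r_\alpha(s)$ witnesses that $N_\alpha$ is Haar null.

**Step 4: the invariants.** For any set of $\aleph_1$ indices $\alpha$, the corresponding sets $N_\alpha$ cover $X$. So additivity and covering number equal $\omega_1$.

A set of size less than $\mathfrak c$ meets $P_\alpha$ for fewer than $\mathfrak c$ indices $\alpha$, so it lies in some $N_\alpha$. Hence the uniformity is $\mathfrak c$. These arguments apply equally to the generalized ideal.

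Finally, $\operatorname{non}\mathcal{HN}\le\operatorname{cof}\mathcal{HN}\le\mathfrak c$, since $\mathcal{HN}$ has a Borel base. ∎

## 4. Abelian groups: proof of Theorem B

By Lemma 1(a), (K1) and (K2), it suffices to construct a reduction on every non-discrete abelian Polish group $G$.

We use the following special case of Bernshteyn's Borel Abért–Weiss theorem [Be, Theorem 2.14]. That theorem applies to free uniformly subexponential Borel actions, and every Borel action of a countable abelian group is uniformly subexponential.

**Theorem (Bernshteyn).** *Let a countably infinite abelian group $\Lambda$ act freely by Borel automorphisms on a standard Borel space $Y$. Let $\xi\in[0,1]^\Lambda$ have independent uniform coordinates, and put $(e\cdot\xi)(\gamma)=\xi(\gamma+e)$. Let $\varphi:[0,1]^\Lambda\to\{0,1\}$ be Borel, let $E\subseteq\Lambda$ be finite, and let $\eta>0$.*

*For every finite $F\subseteq\Lambda$ of sufficiently large cardinality, there is a Borel map $c:Y\to\{0,1\}$ such that for all $x\in Y$ and $\sigma\in\{0,1\}^E$,*
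$$\left|\frac{|\{f\in F:\ (c((e+f)\cdot x))_{e\in E}=\sigma\}|}{|F|}-\Pr\big[(\varphi(e\cdot\xi))_{e\in E}=\sigma\big]\right|<\eta .$$

**Lemma 2.** *Let $E\subseteq G$ be finite and nonempty, let $V$ be a neighborhood of $0$, and let $\varepsilon>0$. There are a finite nonempty $F\subseteq V$ and a Borel map $c:G\to\{0,1\}$ such that for all $x\in G$ and $i\in\{0,1\}$,*
$$|\{f\in F:\ c\equiv i\text{ on }x+f+E\}|\ge(\tfrac12-\varepsilon)|F|.$$

*Proof.* Let $\Lambda$ be a countable dense subgroup containing $E$, acting on $G$ by translation. Since $\Lambda$ is abelian, it has a nonempty finite Følner set $D$ with
$$\Big|\bigcap_{e\in E}(D+e)\Big|\ge(1-\varepsilon/2)\,|D+E|.$$
Let $\theta$ be the median of the random variable $\min_{D+E}\xi$. Put $\varphi(\xi)=1$ if $\min_D\xi<\theta$, and $\varphi(\xi)=0$ otherwise.

With probability at least $1-\varepsilon/2$, the minimum of $\xi$ on $D+E$ is attained in $\bigcap_e(D+e)$. In that case every $\varphi(e\cdot\xi)$, $e\in E$, equals the indicator of the event $\min_{D+E}\xi<\theta$. So each of the two constant patterns has probability at least $1/2-\varepsilon/2$.

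Apply Bernshteyn's theorem with $\eta=\varepsilon/2$ and a large subset $F$ of the infinite set $\Lambda\cap V$. ∎

Fix a complete invariant metric on $G$, and put $E_0=\{0\}$. Given $E_n$, apply Lemma 2 to $E_n$, the ball of radius $2^{-n}$ about $0$, and $\varepsilon=2^{-n-2}$. This gives $F_n$ and $c_n$. Put $E_{n+1}=E_n+F_n$. Define
$$\pi(x)=(c_n(x))_{n\in\omega},\qquad K=\prod_nF_n,\qquad S(k)=\sum_nk_n\quad(k\in K).$$
The map $S$ is continuous. Give $K$ the product of the uniform measures. Fix $x\in G$ and write $z(k)=\pi(x+S(k))$.

**Claim.** *Let $1\le m<n$ and $\sigma\in2^{[m,n)}$, and fix $k_j$ for all $j\notin[m,n)$. The proportion of tuples $(k_m,\dots,k_{n-1})$ for which $z(k)$ extends $\sigma$ is at least $(1-2^{-m})\,2^{m-n}$.*

To prove this, choose $k_{n-1},\dots,k_m$ at random, in that order. Given the coordinates above $j$, with probability at least $\frac12(1-2^{-j-1})$ we have
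$$c_j\equiv\sigma(j)\quad\text{on}\quad x+\sum_{l\ge j}k_l+E_j.$$
Then $z(k)(j)=\sigma(j)$, whatever the coordinates below $j$ are. Multiplying these bounds proves the claim.

*Null sets.* Let $Z\subseteq2^\omega$ be Borel and null. Enlarging it, we may assume that it is invariant under finite changes. By the claim, the law of $z(k)|[m,\infty)$ is at least $1-2^{-m}$ times the coin-tossing measure. Hence $\Pr[z(k)\notin Z]\ge1-2^{-m}$ for every $m$. Since $x$ was arbitrary, the law of $S$ witnesses that $\pi^{-1}(Z)$ is Haar null.

*Meager sets.* Let $Z\subseteq 2^\omega$ be closed and nowhere dense. Suppose the Borel set $z^{-1}(Z)$ is nonmeager. Then it is comeager in a cylinder fixing $k_0,\dots,k_{m-1}$, for some $m\ge1$.

Since $Z$ is nowhere dense, there are $n>m$ and $\sigma\in2^{[m,n)}$ such that no element of $Z$ extends $\sigma$. Finitely many comeager subsets of $\prod_{j\ge n}F_j$ have a common point. So for some tail $(k_j)_{j\ge n}$, we have $z(k)\in Z$ for all choices of $k_m,\dots,k_{n-1}$. This contradicts the claim. Thus $S$ witnesses that $\pi^{-1}(Z)$ is Haar meager.

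Hence $\pi$ is a reduction. ∎

## 5. Nuclearity: proof of Theorem C

For a probability measure $\nu$ on an abelian Polish group $G$, put
$$\Delta(\nu,a)=\sup_{A\text{ Borel}}|\nu(A+a)-\nu(A)|.$$
Consider the following property of $G$.

**(F)** For every neighborhood $U$ of $0$ and every $\varepsilon>0$, there is a neighborhood $V$ of $0$ such that for each finite $F\subseteq V$, some probability measure $\nu$ concentrated on $U$ satisfies $\Delta(\nu,a)\le\varepsilon$ for all $a\in F$.

Part 1 of Theorem C follows from the next two lemmas, together with Lemma 1(b), Theorem B and (K1). The use of almost invariant measures follows Solecki's treatment of products of amenable groups [S].

**Lemma 3.** *A group with property* (F) *has a scale.*

*Proof.* Let $U_n$ be the ball of radius $2^{-n}$ about $0$ in a complete invariant metric. Choose an open $V_n\subseteq U_n$ as in (F) for $U_n$ and $\varepsilon=2^{-n}$. Let $\{q_{n,i}:i\in\omega\}$ be a dense subset of $V_n$. Let $\nu_{n,l}$ be the measure given by (F) for $\{q_{n,i}:i\le l\}$. Define $\nu_\beta$ to be the law of $\sum_nY_n$, where the $Y_n$ are independent with laws $\nu_{n,\beta(n)}$.

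Let $B$ be a Borel Haar null set, with a witness concentrated on a compact set $C_0\subseteq V_0$. Given a compact $C_n\subseteq V_n$, choose a closed neighborhood $W\subseteq V_{n+1}$ of $0$ and a number $\beta_B(n)$ with
$$C_n\subseteq\bigcup_{i\le\beta_B(n)}(q_{n,i}+W).$$
Put $C_{n+1}=W\cap\bigcup_{i\le\beta_B(n)}(C_n-q_{n,i})$.

It follows that each point of $C_0$ has the form $\sum_nq_{n,i_n}$ with $i_n\le\beta_B(n)$. By (W), for every $m$ the set $B$ has a witness $\mu_m$ on the compact set
$$L_m=\Big\{\sum_{n\ge m}q_{n,i_n}:\ i_n\le\beta_B(n)\Big\}.$$

Suppose $\beta(n)\ge\beta_B(n)$ for all $n\ge m$. The total variation distance between product measures is at most the sum of the distances between their factors. So $\Delta(\nu_\beta,a)\le2^{1-m}$ for $a\in L_m$. Therefore
$$\nu_\beta(B)\le(\nu_\beta*\mu_m)(B)+2^{1-m}=2^{1-m}.$$
Letting $m\to\infty$ finishes the proof. ∎

**Lemma 4.** *Every group in $\mathcal C$ has property* (F).

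*Proof.* *Locally compact groups.* Let $\nu$ be the normalized restriction of Haar measure to a compact neighborhood of $0$ inside $U$. Then $\Delta(\nu,a)\to0$ as $a\to0$.

*Nuclear Fréchet spaces.* Choose a continuous Hilbertian seminorm $p$ with $\{p<1\}\subseteq U$. By nuclearity, there is a continuous Hilbertian seminorm $q\ge p$ such that $\sum_ip(e_i)^2\le1$ for every finite $q$-orthonormal system $(e_i)$. Let $V=\{q<\delta^2\}$, where $\delta>0$ is small.

Given a finite $F\subseteq V$, write $\operatorname{span}F=Y_0\oplus Y_1$, where $Y_0$ is the kernel of $q$ in $\operatorname{span}F$. Let $(e_i)$ be a $q$-orthonormal basis of $Y_1$. Put
$$Z=Z_0+\delta\sum_i\gamma_ie_i.$$
Here the $\gamma_i$ are independent standard Gaussians. The vector $Z_0$ is an independent Gaussian in $Y_0$, so spread out that shifting it by the $Y_0$-component of any $a\in F$ changes its law by at most $\delta$.

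Shifting a standard Gaussian by a vector of length $\ell$ changes its law by at most $\ell$. So $\Delta(\operatorname{law}Z,a)\le2\delta$ for $a\in F$. Also $\Pr[p(Z)\ge1]\le\mathbb E\,p(Z)^2\le\delta^2$. Conditioning on $p(Z)<1$ gives a measure $\nu$ on $U$ with $\Delta(\nu,a)\le2\delta+2\delta^2$.

*Products.* A basic neighborhood restricts only the first $k$ coordinates. Use (F) with error $\varepsilon/(k+1)$ in each of these. In the product of the remaining factors, viewed as an abstract abelian group, use the uniform measure on a suitable Følner set. Take the product measure.

*Quotients.* The quotient map is open. Lift $F$ and push the resulting measure forward.

*Closed subgroups $H\le G$.* Choose an open $U'\ni0$ with $U'-U'\subseteq U$. The Kuratowski–Ryll-Nardzewski theorem [K, 12.13] gives Borel maps $d_n:G\to G$, constant on cosets of $H$, such that $\{d_n(x):n\in\omega\}$ is a dense subset of $x+H$. Let $s(x)$ be the first $d_n(x)$ in $U'$, or $d_0(x)$ if there is none.

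The map $\rho(x)=x-s(x)$ takes values in $H$, commutes with translations by $H$, and sends $U'$ into $U\cap H$. Push forward along $\rho$ the measures that (F) gives for $U'$. ∎

**Proof of part 2.** Let $E$ be non-nuclear. We first show that there is a continuous seminorm $p$ with the following property.

$(*)$ For every neighborhood $V$ of $0$, the sums $\sum_i\sup_V|f_i|$ are unbounded as $(f_i)$ ranges over the finite families of linear functionals with $\sum_i|f_i|\le p$.

Let $E_p$ be the Banach completion of $E/\ker p$. If $(*)$ fails for every $p$, then for every $p$ there is $q\ge p$ such that $E_p^*\to E_q^*$ is absolutely summing. A composition of two absolutely summing operators is nuclear [P]. So for some $r\ge p$, the map $E_p^*\to E_r^*$ is nuclear. Its adjoint is nuclear too, so the restriction $E_r\to E_p$ is absolutely summing. The existence of such an $r$ for every $p$ is equivalent to nuclearity of $E$ [P], a contradiction.

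Fix $p$ as in $(*)$. Let $V_n$ be a balanced neighborhood of $0$ inside the ball of radius $2^{-n}$ of a complete invariant metric. For each $n$, choose finitely many $f_i$ and $u_i\in V_n$ with
$$\sum_i|f_i|\le p,\qquad f_i(u_i)>0,\qquad \sum_if_i(u_i)\ge2^n.$$
Pick $i$ with probability proportional to $f_i(u_i)$, and put $g_n=f_i/f_i(u_i)$ and $v_n=u_i$. Do this independently for each $n$. Then
$$g_n(v_n)=1,\qquad \mathbb E\,|g_n(x)|\le2^{-n}p(x).$$

For an outcome $s=(g_n,v_n)_n$, let $A_s=\{x:g_n(x)\to0\}$. Each fixed $x$ belongs to $A_s$ for almost every $s$.

Each $A_s$ is Haar null. Indeed, let $R=\sum_n\tau_nv_n$, with $\tau_n$ independent and uniform in $[0,1]$. Conditioning on all $\tau_j$ with $j\ne n$ gives $\Pr[|g_n(y+R)|<\delta]\le2\delta$ for all $y$, $n$ and $\delta>0$. By Fatou's lemma, $\Pr[y+R\in A_s]=0$.

Consequently, the sets $A_s$ cover $E$ as $s$ ranges over any non-null set of outcomes. Also, any subset of $E$ of size less than $\operatorname{cov}\mathcal N$ lies in a single $A_s$. ∎

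## 6. Hall's group: proof of Theorem D

Hall's group $\Gamma$ is countable and locally finite. Every finite group embeds in it, and any two isomorphic finite subgroups are conjugate [H]. Write $\Gamma$ as an increasing union of finite subgroups $\Gamma_l$. Every compact subset of $G=\Gamma^\omega$ lies in one of the compact groups $K_\beta=\prod_n\Gamma_{\beta(n)}$.

The Haar probability measures $\nu_\beta$ of the groups $K_\beta$ form a scale. Indeed, let $B$ have a witness on $K_{\beta_B}$, and let $\beta\ge^*\beta_B$. Finitely many translates of $K_\beta$ cover $K_{\beta_B}$. By (W), $B$ has a witness $\mu$ on $K_\beta$. Then $\nu_\beta=\nu_\beta*\mu$ is a witness as well.

By Lemma 1(b), it remains to prove $\mathcal{HM}(G)\subseteq\mathcal{HN}(G)$.

The density Hales–Jewett theorem [FK] says that for every finite set $F$ and $\delta>0$, there is $M$ such that every subset of $F^M$ of density at least $\delta$ contains a combinatorial line. A combinatorial line is obtained by fixing the coordinates outside a nonempty set and letting those inside take a common, arbitrary value.

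If $F$ is a group, such a line is a coset of a subgroup isomorphic to $F$. Embedding $F^M$ in $\Gamma$ and using conjugacy, we obtain:

$(\dagger)$ For every finite subgroup $F\le\Gamma$ and $\delta>0$, there is a finite subgroup $H\le\Gamma$ such that every subset of $H$ of density at least $\delta$ contains a set $aFb$ with $a,b\in\Gamma$.

Let $B$ be a Borel Haar meager set. The finitely supported sequences form a countable normal subgroup of $G$. Enlarging $B$, we may therefore assume that $B$ and all its two-sided translates are invariant under finite changes of coordinates.

A witness for $B$ has its range in a product $K=\prod_nF_n$ of finite subgroups. Hence $B$ contains no two-sided translate of $K$.

Put $\delta_0=1/2$. Recursively choose $H_n$ by $(\dagger)$ for $F_n$ and $\delta_n/2$, and put $\delta_{n+1}=\delta_n2^{-|H_n|-1}$. Let $\lambda_n$ be the Haar probability measure on $\prod_{j\ge n}H_j$. We show that $\lambda_0$ witnesses that $B$ is Haar null.

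Suppose $\lambda_0(gBh)>0$. By the zero–one law, $\lambda_0(gBh)=1$. Choose a compact $C_0\subseteq gBh\cap\prod_jH_j$ with $\lambda_0(C_0)\ge\delta_0$.

Suppose we have a compact $C_n\subseteq\prod_{j\ge n}H_j$ with $\lambda_n(C_n)\ge\delta_n$. For a set of tails $y$ of $\lambda_{n+1}$-measure at least $\delta_n/2$, the section $\{u\in H_n:(u,y)\in C_n\}$ has density at least $\delta_n/2$. Each such section contains a two-sided translate of $F_n$. Since $H_n$ has only $2^{|H_n|}$ subsets, there is one set $L_n=a_nF_nb_n$ for which the compact set
$$C_{n+1}=\{y:\ L_n\times\{y\}\subseteq C_n\}$$
has measure at least $\delta_{n+1}$.

For every $n$ we now have $L_0\times\dots\times L_{n-1}\times C_n\subseteq C_0$ and $C_n\ne\emptyset$. Since $C_0$ is closed,
$$(a_n)_n\,K\,(b_n)_n=\prod_nL_n\subseteq C_0\subseteq gBh.$$
So $B$ contains a two-sided translate of $K$, a contradiction. ∎

## 7. The symmetric group: proof of Theorem E

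We construct a reduction and a scale, prove the bounds of (K2) for $S_\infty$, and compute additivity and cofinality. By Lemma 1, this proves Theorem E. Intervals below are intervals of integers, and $x[0,n)$ denotes the image of $[0,n)$ under $x$.

### 7.1. A reduction

Let $x\in S_\infty$. Put $n_0=0$, and let $n_{k+1}$ be the least integer greater than $n_k$ such that
$$x[0,n_k)\cup x^{-1}[0,n_k)\subseteq[0,n_{k+1}).$$
The *level* $w(a)=w_x(a)$ of $a\in\omega$ is the $k$ with $a\in[n_k,n_{k+1})$. The function $w$ is nondecreasing, and
$$|w(x(a))-w(a)|\le1.\tag{3}$$
Let $\pi(x)(k)$ be the parity of the number of inversions of $x$ on the interval $[n_{9k},n_{9k+9})$. The map $\pi:S_\infty\to2^\omega$ is continuous.

Partition $\omega$ into sets $I_j$ of size $2^j$, and let $K=\prod_j\operatorname{Sym}(I_j)$. Our witnesses will be the Haar measure of $K$ and the inclusion of $K$ in $S_\infty$. A two-sided translate of $K$ has the form
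$$C=\{x:\ x(A_j)=B_j\text{ for all }j\},$$
where $(A_j)$ and $(B_j)$ are partitions of $\omega$ with $|A_j|=|B_j|=2^j$. Under the translated Haar measure $\lambda$, each $x|A_j$ is a uniformly random bijection onto $B_j$.

For $x\in C$, call distinct $a,a'$ *twins* if they lie in the same $A_j$, and $w(a)=w(a')$ and $w(x(a))=w(x(a'))$. Exchanging the values of $x$ at two twins gives an element of $C$ with the same sets $x[0,n_k)$ and $x^{-1}[0,n_k)$. It therefore has the same levels and the same twins.

**Claim.** *For $\lambda$-almost every $x$ and all large $k$, there are twins whose level lies in $[9k,9k+9)$.*

Let $N=2^j$. List $A_j$ as $a_1<\dots<a_N$ and $B_j$ as $b_1<\dots<b_N$, and write $x(a_i)=b_{\rho(i)}$. Call $j$ *good* if some $i\ge\rho^{-1}(N)$ satisfies $\rho(i)\le\rho(1)$.

If $\rho(1)=N$, then $j$ is good. Given $\rho(1)=r<N$, failure means that $\rho^{-1}(N)$ exceeds all of $\rho^{-1}(1),\dots,\rho^{-1}(r-1)$, which has probability $1/r$. So $j$ fails to be good with probability at most $(1+\ln N)/N$. By the Borel–Cantelli lemma, almost surely all large $j$ are good.

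For good $j$ and $i$ as above, monotonicity and (3) give
$$w(a_N)\le w(b_N)+1\le w(a_i)+2\le w(b_{\rho(1)})+3\le w(a_1)+4.$$
So the pair $(w(a),w(x(a)))$ takes at most $15$ values on $A_j$. If also $j\ge4$, then $A_j$ contains twins. For large $k$, the point $n_{9k+4}$ lies in such an $A_j$, and all levels on this $A_j$ lie in $[9k,9k+9)$. This proves the claim.

Let $C_m$ be the Borel set of $x\in C$ that have such twins for every $k\ge m$. These sets increase to a conull set. For $k\ge m$, let $T_k$ exchange the values at the lexicographically least pair of twins with level in $[9k,9k+9)$.

The map $T_k$ is a Borel involution of $C_m$. On each of countably many Borel pieces it is right multiplication by a fixed transposition inside some $A_j$, so it preserves $\lambda$. It changes exactly the $k$-th bit of $\pi(x)$.

Thus $\pi_*(\lambda|C_m)$ is invariant under flipping any coordinate $k\ge m$. It is therefore absolutely continuous with respect to the coin-tossing measure. Hence $\lambda(\pi^{-1}(Z))=0$ for every null set $Z$.

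Now let $Z\subseteq 2^\omega$ be closed, and suppose that $C\cap\pi^{-1}(Z)$ has nonempty interior in $C$. Since $\lambda$ has full support in $C$, there are $m$ and $x\in C_m$ such that $\pi(y)\in Z$ for every $y\in C$ agreeing with $x$ below $n_{9m}$. Applying the maps $T_k$, $k\ge m$, we see that $Z$ contains all finite modifications of $\pi(x)$ in coordinates $\ge m$. So $Z$ contains a cylinder. Hence preimages of nowhere dense sets are nowhere dense in $C$.

Since $C$ was an arbitrary two-sided translate of $K$, the map $\pi$ is a reduction.

### 7.2. A scale

We use the familiar factorization of permutations along two interleaved interval partitions (compare [BS]). Given $0=m_0<m_1<\cdots$, let $K_0$ be the compact group of permutations preserving every $[0,m_{2k})$. Let $K_1$ be the compact group of those preserving every $[0,m_{2k+1})$. Let $\lambda_0,\lambda_1$ be their Haar probability measures.

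For $\beta\in\omega^\omega$, take $m_{k+1}=\max\{m_k+1,\beta(m_k)\}$, and put $\nu_\beta=\lambda_0*\lambda_1$.

Let $B$ have a witness on a compact set $L$. Choose $\beta_B(n)$ larger than $x(a)$ and $x^{-1}(a)$ for all $a<n$ and $x\in L$. If $\beta\ge^*\beta_B$, then there is $k_0\ge1$ such that
$$[0,m_{2k-1})\subseteq x^{-1}[0,m_{2k})\subseteq[0,m_{2k+1})\qquad(x\in L,\ k\ge k_0).$$
So for each $x\in L$, some $r\in K_1$ maps $x^{-1}[0,m_{2k})$ onto $[0,m_{2k})$ for all $k\ge k_0$. Then $xr^{-1}$ preserves these intervals. Hence
$$L\subseteq\operatorname{Sym}([0,m_{2k_0}))\,K_0K_1.$$
By (W), $B$ has a witness $\mu$ on $K_0K_1$. Then $\lambda_0*\mu*\lambda_1=\nu_\beta$ is also a witness. So $(\nu_\beta)$ is a scale.

### 7.3. The bounds $\mathfrak b$ and $\mathfrak d$

For increasing $f\in\omega^\omega$, let
$$O_f=\{x:\ \max x[0,n]\le f(n)\text{ for infinitely many }n\}.$$
The sets $O_f$ cover $S_\infty$ as $f$ ranges over an unbounded family. Every set of size less than $\mathfrak d$ lies in a single $O_f$. So to get $\operatorname{cov}\mathcal{HN}\le\mathfrak b$ and $\operatorname{non}\mathcal{HN}\ge\mathfrak d$, it suffices to show that $O_f$ is Haar null.

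Choose $(m_k)$ so that the intervals $J_k=[m_k,m_{k+1})$ satisfy $|J_k|\ge2^k(m_k+f(m_k)+1)$. Let $r=r_0r_1$, where $r_0,r_1$ are independent with the corresponding laws $\lambda_0,\lambda_1$. For $k\ge1$, $a\ge m_k$, and $D\subseteq\omega$ with $|D|\le f(m_{k+1})+1$, we claim that
$$\Pr[r(a)\in D]\le2^{1-k}.\tag{4}$$

Let $a\in J_l$, so that $l\ge k$ and $|D|/|J_{l+1}|\le2^{-l-1}$. If $l$ is odd, then $r_1(a)$ is uniform on $J_l\cup J_{l+1}$, and (4) follows by conditioning on $r_0$. If $l$ is even, then $r_1(a)\in J_l$ except with probability at most $2^{-l}$. Given this event, $r(a)$ is uniform on $J_l\cup J_{l+1}$. Again (4) follows.

Fix $g,h\in S_\infty$ and let $x=grh$. If $\max x[0,n]\le f(n)$ for some $n\in J_k$, then $r$ maps $h[0,m_k]$ into $g^{-1}[0,f(m_{k+1})]$. The set $h[0,m_k]$ contains a point $a\ge m_k$, so by (4) this event has probability at most $2^{1-k}$. By the Borel–Cantelli lemma, almost surely $grh\notin O_f$. Hence $O_f$ is Haar null.

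### 7.4. Additivity and cofinality

We use the diagonalization of [EV, DV] and the coanalytic counting argument of [EP]. Lemma 5 below replaces their constructions based on an invariant metric.

Two permutations are *almost equal* if they agree at all but finitely many points. Call a Borel set *thin* if no two distinct members are almost equal. Two-sided translates of thin sets are thin.

Thin sets are Haar null and Haar meager. To see this, map $z\in2^\omega$ to the product of the transpositions $(2n\ \ 2n+1)$ over those $n$ with $z(n)=1$. The preimage of a thin set is a Borel set whose translates by finitely supported sequences are pairwise disjoint. Such a set is null and meager.

**Lemma 5.** *Let $Y$ be a standard Borel space, and let $y\mapsto L_y$ be a Borel assignment of nonempty compact subsets of $S_\infty$. There are Borel maps $y\mapsto g_y$ and $y\mapsto h_y$ into $S_\infty$ such that, for $y\ne y'$, no element of $g_yL_yh_y$ is almost equal to an element of $g_{y'}L_{y'}h_{y'}$.*

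*Proof.* Fix a Borel assignment $y\mapsto S_y$ of infinite, coinfinite, pairwise almost disjoint subsets of $\omega$. Call $x(n)$ a *record* of $x$ if it exceeds all earlier values. Every permutation has infinitely many records, and almost equal permutations have the same records up to a finite set. So it suffices to arrange that all records of every element of $g_yL_yh_y$ lie in $S_y$.

Fix $y$ and write $L=L_y$. By compactness, the sets $L(a)=\{x(a):x\in L\}$ and $L^{-1}(a)=\{x^{-1}(a):x\in L\}$ are finite. Alternately choosing least possible values, construct increasing sequences $(p_i)$ and $(d_i)$ with $d_i\notin L(p_j)$ for all $i,j$. Then $P=\{p_i:i\in\omega\}$ and $L(P)$ are both infinite and coinfinite.

Let $g$ map $L(P)$ increasingly onto $S_y$, and the complement of $L(P)$ increasingly onto the complement of $S_y$. Since the sets $L^{-1}(a)$ are finite, $\min gL(p_i)\to\infty$.

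Let $a_0<a_1<\cdots$ enumerate $\omega\setminus P$. We list $\omega$ as $h(0),h(1),\dots$ in rounds. In round $j$, list the next unlisted points $p_i$ in order, stopping after the first one with $\min gL(p_i)>\max gL(a_j)$. Then list $a_j$.

This defines a permutation $h$. An element of $gLh$ can have a record at position $n$ only if $h(n)\in P$, and that record lies in $S_y$. All choices are Borel in $y$. ∎

It follows that a Borel choice of one point from $g_yL_yh_y$, for each $y$ in a Borel subset of $Y$, produces a thin set. The set is Borel because the choice map is injective.

Let $\mathcal I$ be either $\mathcal{HN}(S_\infty)$ or $\mathcal{HM}(S_\infty)$. In both applications below, the first coordinate of $y$ is a continuous map $f:2^\omega\to S_\infty$. We take $L_y=f(2^\omega)$ and write $x_y(u)=g_yf(u)h_y$.

*Cofinality.* Let $Y$ consist of the pairs $y=(f,e)$, where $e:2^\omega\to2^\omega$ is a continuous injection. For $z\in2^\omega$, the set
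$$\Phi(z)=\{x_y(u):\ y=(f,e)\in Y,\ e(u)=z\}$$
is thin, so it belongs to $\mathcal I$.

For a Borel set $B\in\mathcal I$, the set $\{z:\Phi(z)\subseteq B\}$ is coanalytic. If it contained a Cantor set $e(2^\omega)$, then $B$ would contain a two-sided translate of every $f(2^\omega)$, that is, of every nonempty compact set. This is impossible for a member of $\mathcal I$.

A coanalytic set is a union of $\aleph_1$ Borel sets, so one containing no Cantor set has size at most $\aleph_1$. Hence $\mathfrak c\le\aleph_1\cdot\operatorname{cof}\mathcal I=\operatorname{cof}\mathcal I$. The reverse inequality holds because $\mathcal I$ has a Borel base.

*Additivity.* Fix $1\le\xi<\omega_1$ and a universal $\mathbf\Pi^0_\xi$ set $U\subseteq2^\omega\times S_\infty$. Let $Y$ consist of the triples $y=(f,\mu,b)$, where $\mu$ is a probability measure on $2^\omega$ and $b\in2^\omega$. Put
$$R_y=\{u\in 2^\omega:\ x_y(u)\notin U_b\}.$$
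Let $Y'$ be the set of $y$ such that $\mu(R_y)>0$ in the Haar null case, or such that $R_y$ is nonmeager in the Haar meager case. This set is Borel [K, 16.1, 17.25]. By the large section uniformization theorem [K, 18.6], there is a Borel choice $u(y)\in R_y$ for $y\in Y'$. The set
$$A_\xi=\{x_y(u(y)):\ y\in Y'\}$$
is thin, so it belongs to $\mathcal I$.

Suppose $U_b\in\mathcal I$. In the Haar null case, $U_b$ has a compactly supported witness, which can be written as $f_*\mu$ with $f:2^\omega\to S_\infty$ continuous. In the Haar meager case, it has a witness $f$ with domain $2^\omega$ (see [BGJS, Proposition 5.1] and the proof of [EP, Lemma 2.1]), and we take any $\mu$. In either case $(f,\mu,b)\in Y'$, so $A_\xi\not\subseteq U_b$.

Thus no $\mathbf\Pi^0_\xi$ member of $\mathcal I$ contains $A_\xi$. Hence no Borel member of $\mathcal I$ contains $\bigcup_{1\le\xi<\omega_1}A_\xi$, and $\operatorname{add}\mathcal I=\omega_1$. ∎

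## References

[Ba] T. Banakh, *Cardinal characteristics of the ideal of Haar null sets*, Comment. Math. Univ. Carolin. 45 (2004), 119–137.

[BGJS] T. Banakh, S. Głąb, E. Jabłońska, J. Swaczyna, *Haar-$\mathcal I$ sets: looking at small sets in Polish groups through compact glasses*, arXiv:1803.06712.

[BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[BS] G. M. Bergman, S. Shelah, *Closed subgroups of the infinite symmetric group*, Algebra Universalis 55 (2006), 137–173.

[Be] A. Bernshteyn, *Ergodic theorems for the shift action and pointwise versions of the Abért–Weiss theorem*, Israel J. Math. 235 (2020); arXiv:1808.00596.

[DRVV] M. Doležal, M. Rmoutil, B. Vejnar, V. Vlasák, *Haar meager sets revisited*, arXiv:1510.01613.

[DV] M. Doležal, V. Vlasák, *Haar meager sets, their hulls, and relationship to compact sets*, arXiv:1603.09510.

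[EN] M. Elekes, D. Nagy, *Haar null and Haar meager sets: a survey and new results*, arXiv:1606.06607.

[EP] M. Elekes, M. Poór, *Cardinal invariants of Haar null and Haar meager sets*, arXiv:1908.05776.

[EV] M. Elekes, Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, arXiv:1312.7667.

[FK] H. Furstenberg, Y. Katznelson, *A density version of the Hales–Jewett theorem*, J. Anal. Math. 57 (1991), 64–119.

[H] P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. 34 (1959), 305–319.

[J] E. Jabłońska, *Some analogies between Haar meager sets and Haar null sets in abelian Polish groups*, J. Math. Anal. Appl. 421 (2015), 1479–1486.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[P] A. Pietsch, *Nuclear Locally Convex Spaces*, Springer, 1972.

[S] S. Solecki, *Haar null and non-dominating sets*, Fund. Math. 170 (2001), 197–217.
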